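\documentclass[10pt]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Qbar}{\overline{\mathbb Q}}
\newcommand{\PP}{\mathbb P}
\newcommand{\V}{\mathbb V}
\newcommand{\G}{\mathbf G}
\newcommand{\M}{\mathbf M}
\newcommand{\N}{\mathbf N}
\newcommand{\SO}{\mathbf{SO}}
\newcommand{\OO}{\mathbf{O}}
\newcommand{\g}{\mathfrak g}
\newcommand{\m}{\mathfrak m}
\newcommand{\n}{\mathfrak n}
\newcommand{\s}{\mathfrak s}
\newcommand{\q}{\mathfrak q}
\newcommand{\h}{\mathfrak h}
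\newcommand{\fa}{\mathfrak a}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fso}{\mathfrak{so}}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\fsp}{\mathfrak{sp}}
\newcommand{\spin}{\mathfrak{spin}}
\newcommand{\hv}{h^\vee}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\der}{\mathrm{der}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\odd}{\mathrm{odd}}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\rk}{rk}

\title{Typical Hodge loci beyond Shimura varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Baldi, Klingler and Ullmo asked which Hodge data admit typical special subvarieties. We classify these subvarieties outside the Shimura setting. They are of Noether--Lefschetz type unless the horizontal distribution is a contact structure, and in that case they belong to an explicit list. The contact case produces new Hodge classes. For every imaginary quadratic field, the elliptic surfaces with $p_g=2$ whose transcendental cohomology has multiplication by that field are dense in their moduli space, and the same holds for surfaces of general type with $c_1^2=1$ and $p_g=2$. The resulting Hodge classes on the square of the surface do not deform. For a family of transcendental rank eight, we use triality to prove that the analogous classes are motivated and that the surfaces carrying them are defined over number fields.
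\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Context}
Let $\V$ be a polarizable $\Z$-variation of Hodge structures ($\Z$-VHS) on a smooth irreducible quasi-projective complex variety $S$. Write $(\G,D)$ for its generic Hodge datum and $\Phi:S\to\Gamma\backslash D$ for its period map. A special subvariety $Y\subset S$ with generic Hodge datum $(\M,D_M)$ comes from intersecting $\Phi(S)$ with the image of $D_M$, and it is called \emph{typical} if this intersection has the expected dimension. The Zilber--Pink conjecture \cite[Conj.~2.5]{BKU} predicts that, away from a strict algebraic subset of $S$, every exceptional Hodge tensor is accounted for by a typical special subvariety. It is therefore important to know what these subvarieties are.

\begin{question}[{\cite[Quest.~2.9]{BKU}}]\label{qu:bku}
Can one decide from the combinatorics of $(\G,D)$ whether strict typical special subvarieties exist?
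\end{question}

Suppose that the algebraic monodromy group is $\G^\der$ and is $\Q$-simple. Khelifa and Urbanik \cite{KU} reduced Question \ref{qu:bku} to a problem about sub-data, up to a difficulty with isolated points. They showed that each sub-datum with $\codim_D D_M\le\dim\Phi(S)$ gives a dense Hodge locus, and a dense typical one if the inequality is strict. Their theorem does not say which sub-data can satisfy the inequality.

In level one, $D$ is Hermitian symmetric and every sub-datum occurs, as one sees by taking $S=\Gamma\backslash D$. In level at least three, none occurs \cite[Thm.~3.3]{BKU}. This leaves level two, which includes most families of surfaces. There the standard examples are the Noether--Lefschetz loci, and the known general constraint is that $\M^\ad$ is simple \cite[Prop.~3.4]{BKU}.

The problem is also relevant to the Hodge conjecture, because typical intersections produce Hodge classes by a dimension count, without producing cycles. For abelian varieties such classes are absolute Hodge by Deligne's theorem. For Noether--Lefschetz loci of surfaces they are algebraic. One would like to know whether the dimension count ever gives anything else.

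\subsection{Our results}
We classify the typical special subvarieties in level two, and we show that the classification contains new kinds of Hodge classes on classical varieties.

\subsubsection{Classification of typical Hodge loci}
The general statement is Theorem \ref{main}, which applies to every polarizable $\Z$-VHS. We first give the case relevant to surfaces.

\begin{definition}
We call $\V$ \emph{orthogonal of type $(p,q,p)$} if it has weight two, Hodge numbers $(p,q,p)$ with $p\ge2$ and $q\ge1$, and algebraic monodromy group $\SO(V,Q)$. Here $V$ is a fibre of $\V_\Q$ and $Q$ is the polarization.
\end{definition}

\begin{theorem}\label{ortho}
Let $\V$ be orthogonal of type $(p,q,p)$, and let $Y\subsetneq S$ be a typical special subvariety with generic Mumford--Tate group $\M$. At a very general point of $Y$, let $V''$ be the space of Hodge classes in $V$, and let $V'$ be its orthogonal complement. Put $c=\dim\Phi(S)-\dim\Phi(Y)$. Then one of the following holds.
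\begin{itemize}
\item[(a)] $\M^\der=\SO(V')$, the number $r=\dim V''$ satisfies $1\le r\le q/2$, and $c=pr$.
\item[(b)] $p=2$, $q\in\{3,4\}$, $\dim V'=7$, the group $\M^\der$ is of type $G_2$, and $c=2q-4$.
\item[(c)] $p=2$, $q\in\{4,5,6\}$, $\dim V'=8$, the group $\M^\der$ is a form of $\mathbf{Spin}_7$ in its spin representation, and $c=2q-6$.
\item[(d)] $p=2$, $q$ is even, $V'=V$, the group $\M^\der$ is the special unitary group of a Hermitian structure on $V$ over an imaginary quadratic field, and $c=q=\dim\Phi(S)$.
\end{itemize}
\end{theorem}

\begin{corollary}\label{threshold}
Let $\V$ be orthogonal of type $(p,q,p)$.
\begin{itemize}
\item[(i)] If $\dim\Phi(S)<p$, the typical Hodge locus is empty.
\item[(ii)] Suppose that $\V$ is the orthogonal complement of the generic N\'eron--Severi group in a family of surfaces. Then the Hodge conjecture holds for $X\times X$ whenever $X$ is a very general fibre over a typical special subvariety which is not of type (d).
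\end{itemize}
\end{corollary}

\begin{proof}
In all four cases $c\ge p$, which gives (i). In cases (a)--(c), the transcendental cohomology $V'$ is absolutely irreducible under $\M$. So the Hodge classes in $H^2(X)\otimes H^2(X)$ are spanned by products of divisors and a K\"unneth component of the diagonal. For any surface, the Hodge classes in the other K\"unneth components are algebraic by the Lefschetz theorems.
\end{proof}

For $\dim\Phi(S)>p$ the typical Hodge locus is dense by \cite{KU}, so $p$ is the threshold sought in Question \ref{qu:bku}.

\subsubsection{New Hodge classes on squares of surfaces}
When $p=2$, the horizontal distribution on $D$ is a contact structure, and so $\dim\Phi(S)\le q$ \cite{Car}. Case (d) requires equality, that is, a Legendrian period image. Two classical moduli spaces have this property.

\begin{definition}
Let $K=\Q(\sqrt{-d})$ with $d>0$. A \emph{$K$-multiplication} on a polarized Hodge structure $(V,Q)$ of type $(2,q,2)$ is a Hodge endomorphism $J$ of $V$ which is skew for $Q$, satisfies $J^2=-d$, and has both eigenvalues $\pm\sqrt{-d}$ on $V^{2,0}$.
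\end{definition}

\begin{theorem}\label{classes}
Let $\mathcal M$ be one of the following $28$-dimensional moduli spaces:
\begin{itemize}
\item[(E)] elliptic surfaces $X\to\PP^1$ with a section and $p_g=2$;
\item[(H)] minimal surfaces $X$ of general type with $c_1^2=1$ and $p_g=2$.
\end{itemize}
Let $V_X\subset H^2(X,\Q)$ be the orthogonal complement of the section and the fibre in case (E), and of the canonical class in case (H). For every imaginary quadratic field $K$, the surfaces for which $V_X$ has a $K$-multiplication are analytically dense in $\mathcal M$. Outside a strict algebraic subset independent of $K$, each of them is an isolated point of the locus where its $K$-multiplication remains Hodge.
\end{theorem}

Such a $J$ is a Hodge class in $H^4(X\times X,\Q)$. It is not a combination of the diagonal and of products of cycles on the two factors, since those act on $H^{2,0}(X)$ by rational scalars. By density, the phenomenon is not confined to surfaces with extra automorphisms, or to any other strict subvariety of $\mathcal M$.

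For K3 surfaces, endomorphisms of this kind are algebraic \cite{Bus}. For the surfaces of Theorem \ref{classes} we know no candidate cycle, and even the following consequence of the Hodge conjecture is unclear to us.

\begin{question}\label{qu:alg}
Are the isolated points of Theorem \ref{classes} defined over $\Qbar$?
\end{question}

\subsubsection{Triality and fields of definition}
We can answer the analogous question in rank eight. Let $X_a$ be the minimal elliptic surface over the $t$-line with equation
\begin{equation}\label{legendre}
y^2=x(x-1)(x-t)\,g_a(t),\qquad
g_a(t)=\begin{cases}t(t-a_1)(t-a_2)(t-a_3)&\text{if } q=3,\\ (t-a_1)(t-a_2)(t-a_3)(t-a_4)&\text{if } q=4.\end{cases}
\end{equation}
The parameter $a$ runs over the space $S_q$ of $q$-tuples of distinct points of $\C\setminus\{0,1\}$. Let $V_a\subset H^2(X_a,\Q)$ be the orthogonal complement of the zero section and the components of the fibres. It has Hodge numbers $(2,q,2)$.

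\begin{theorem}\label{triality}
\leavevmode
\begin{itemize}
\item[(i)] The typical special curves with monodromy group of type $G_2$ are analytically dense in $S_3$. The typical special surfaces with monodromy group a form of $\mathbf{Spin}_7$ are analytically dense in $S_4$.
\item[(ii)] For every imaginary quadratic field $K$, the points $a\in S_4$ for which $V_a$ has a $K$-multiplication are analytically dense.
\item[(iii)] There is a strict algebraic subset $Z\subset S_4$ with the following property. If $a\notin Z$ and $J$ is a $K$-multiplication on $V_a$, for any $K$, then $a$ is an isolated point of the Hodge locus of $J$, the class $J$ is motivated, and $a\in S_4(\Qbar)$.
\end{itemize}
\end{theorem}

In particular the classes in (iii) are absolute Hodge, and they are algebraic if the Lefschetz standard conjecture holds.

\begin{remark}
We do not decide the Hodge conjecture for the $K$-multiplications above, nor Question \ref{qu:alg}. We also do not show that the Mumford--Tate group at the isolated points is as large as in Theorem \ref{ortho}(d). That is the zero-dimensional problem left open in \cite{KU}, and it remains the obstacle to the density conjecture \cite[Conj.~2.7]{BKU} in level two.
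\end{remark}

\subsection{Related work}
All our density statements rest on the criterion of \cite{KU}; see \cite{ES} for a parallel result and \cite{TT} for equidistribution. The zero-dimensional problem has recently been solved for simple Shimura data of abelian type \cite{BBDU}. The Noether--Lefschetz locus of surfaces in $\PP^3$ is studied from the present point of view in \cite{BKU2}. Passing from typicality to graded Lie algebras is the method of \cite[\S7]{BKU}, and our first step recovers the level three theorem proved there. The new ingredient in the classification is the inequality of Lemma \ref{coxeter}.

Katz \cite{Katz} found several one-parameter families of elliptic surfaces with monodromy group $G_2$; see also \cite{daS}. Theorem \ref{triality}(i) gives infinitely many. The use of monodromy to control fields of definition is due to Voisin \cite{Voi} and to Klingler, Otwinowska and Urbanik \cite{KOU}. Their criteria apply to subvarieties of positive dimension, and \cite{KOU} reduces the general problem to the case of points. Theorem \ref{triality}(iii) treats a dense set of points, by writing each of them as an intersection of two $\mathbf{Spin}_7$-loci.

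\section{Recollections}

We pass to finite \'etale covers of $S$ whenever convenient, so that $\Gamma$ may be assumed torsion-free.

\subsection{Hodge data and typical subvarieties}\label{sec:hodge}
By \cite{BBT}, the closure $\overline{\Phi(S)}$ is a closed analytic subvariety of $\Gamma\backslash D$ with an algebraic structure for which $\Phi$ is algebraic. The \emph{period dimension} of a subvariety $Y\subset S$ is $\dim\Phi(Y)$. A special subvariety $Y$ with generic Hodge datum $(\M,D_M)$ is \emph{typical} if $\Phi(Y)$ is dense in a component of the intersection of $\overline{\Phi(S)}$ with the image of $D_M$, and
\[
\dim\Phi(Y)=\dim\Phi(S)-\codim_D D_M .
\]
The first condition is automatic on the dense Zariski open set where $\Phi$ is a submersion to the smooth locus of $\overline{\Phi(S)}$.

Let $\g$ be the complex Lie algebra of $\G^\ad$. A point $x\in D$ defines a grading $\g=\bigoplus_k\g_k$, where $\g_k=\g^{k,-k}$ is the $k$-eigenspace of $\ad E$ for a unique $E\in\g$. We have $T_xD=\g_{<0}$. The tangent space of a horizontal submanifold through $x$ is an \emph{abelian} subspace of $\g_{-1}$. Up to sign, the Killing form $B$ is a polarization, so it is nondegenerate on each real Hodge substructure. Each simple ideal $\s$ of $\g$ is defined over $\R$, because $\G^\ad_\R$ has a compact maximal torus. The \emph{level} of $\s$ is the largest $k$ with $\s_k\ne0$.

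The algebraic monodromy group of an irreducible subvariety is normal in the derived group of its generic Mumford--Tate group \cite{And92}. Its Lie algebra is a Hodge substructure at each point. It contains the image of the differential of the period map, so it is nonzero when the period dimension is positive.

\subsection{Likely and unlikely intersections}
We use the following two theorems.

\begin{theorem}[{\cite[Thm.~1.9(i)]{KU}}]\label{KU}
Assume that the algebraic monodromy group is $\G^\der$ and is $\Q$-simple. Let $(\M,D_M)$ be a strict Hodge sub-datum with $\codim_DD_M\le\dim\Phi(S)$. Then the points of $S$ whose Mumford--Tate group lies in a $\G(\Q)^+$-conjugate of $\M$ are analytically dense.
\end{theorem}

\begin{theorem}[{\cite[Thms.~3.1 and 3.7]{BKU}}]\label{GZP}
Assume that $\V$ has level two and that $\G^\ad$ is simple. There is a strict algebraic subset $Z\subset S$ such that every special subvariety of positive period dimension not contained in $Z$ is typical.
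\end{theorem}

We always enlarge $Z$ so that, on $S\setminus Z$, the map $\Phi$ is a submersion to the smooth locus of $\overline{\Phi(S)}$. Both theorems apply when $\V$ is orthogonal of type $(p,q,p)$.

\subsection{Simple Lie algebras}\label{sec:lie}
All Lie algebras in this subsection are complex. The dual Coxeter number $\hv$ is $N$ for $\fsl_N$, $N-2$ for $\fso_N$ with $N\ge5$, and $N/2+1$ for $\fsp_N$. It is $4,9,12,18,30$ for $G_2,F_4,E_6,E_7,E_8$.

\medskip\noindent(L1) Grade a simple Lie algebra $\s$ by giving degree one to a set $\Sigma$ of simple roots and degree zero to the others. Suppose that the highest root has degree two. The even part $\s_\ev$ is reductive, and its Dynkin diagram is the extended diagram of $\s$ with $\Sigma$ removed. The odd part $\s_\odd$ generates $\s$. As an $\s_\ev$-module it is irreducible, or the sum of two dual irreducible modules \cite[Ch.~X, \S5]{Hel}. It follows that the subalgebra $\fk$ generated by $\s_{\pm2}$ is a simple ideal of $\s_\ev$, whose diagram is the component containing the lowest root.

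We say that the grading is \emph{contact} if $\dim\s_2=1$, or equivalently $\hv(\fk)=2$. For $G_2$ this is the only possibility. For a grading which is not contact, the diagrams give:
\[
\begin{array}{c|ccccc}
\s&\fso_{2l+1}&F_4&E_6&E_7&E_8\\\hline
\fk&\fso_{2p},\ p\ge3&B_4&A_5\text{ or }D_5&A_7\text{ or }D_6&D_8
\end{array}
\]

\medskip\noindent(L2) A nonzero element $e$ of a simple Lie algebra $\fl$ is conjugate to a highest root vector if and only if $[e,[e,\fl]]\subset\C e$. In that case $\ad e$ has rank $2\hv(\fl)-2$ on $\fl$ \cite{Wang}.

\medskip\noindent(L3) If a highest root vector acts on a module with square zero and rank $\rho$, then the module has Dynkin index $\rho$. Up to automorphisms, the irreducible modules of index one are the standard modules of $\fsl_N$ and $\fsp_N$. Those of index two are the standard module of $\fso_N$ for $N\ge5$, the spin module of $\fso_7$, and the $7$-dimensional module of $G_2$ \cite[\S2]{Dyn}. We write $\spin_7$ for $\fso_7$ acting on its spin module.

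\medskip\noindent(L4) By Dynkin's list of the simple subalgebras of the exceptional Lie algebras \cite{Dyn}, the strict simple subalgebras $\n\subset\s$ with $2\hv(\n)\ge\hv(\s)+2$ have the following types: $A_2$ in $G_2$; $B_4,D_4$ in $F_4$; $F_4,D_5,B_4$ in $E_6$; $E_6,D_6$ in $E_7$; and $E_7$ in $E_8$.

\subsection{Motivated classes}
We use Andr\'e's category of motives over $\C$ \cite{And96}. It is semisimple and Tannakian, and the motivated classes are the invariants of the motivic Galois group. Motivated classes are absolute Hodge.

\begin{lemma}[{cf.~\cite[\S5]{And96}}]\label{normalise}
Let $\mathcal X\to T$ be a smooth projective family of surfaces over a smooth connected quasi-projective variety. Let $\V$ be the orthogonal complement in $H^2$ of a local system of divisor classes. For every $t\in T$, the motivic Galois group of $V_t(1)$ is a subgroup of $\OO(V_t)$ which normalizes the algebraic monodromy group.
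\end{lemma}

\begin{proof}
The cup product is a morphism of motives, which gives the inclusion in $\OO(V_t)$. After a finite cover, the Zariski closure $\mathbf H$ of the monodromy is connected. By the theorem of the fixed part, the $\mathbf H$-invariants in $H^{2k}(X_t^k)$ are the image of the cohomology of a smooth compactification of the $k$-th fibre power. So the $\mathbf H$-invariants in $V_t^{\otimes k}$ form a submotive for every $k$. The reductive group $\mathbf H$ is determined by these spaces, and the claim follows.
\end{proof}

\section{Classification of typical special subvarieties}

\subsection{Statement in the general setting}
Let $\V$ be any polarizable $\Z$-VHS, and let $Y$ be a typical special subvariety with generic Hodge datum $(\M,D_M)$. Let $\m\subset\g$ be the image of the complex Lie algebra of $\M$, and grade $\g$ by a point of $D_M$.

\begin{theorem}\label{main}
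Let $\s$ be a simple ideal of $\g$ of level at least two which is not contained in $\m$. Then $\s$ has level two, and $\m$ has a simple ideal $\n$ with $\s_{\pm2}\subset\n\subset\s$. The projection of $\m$ to $\s$ lies in $\n+\s_0$. Put $c=\dim\s_{-1}-\dim\n_{-1}$. One of the following holds.
\begin{itemize}
\item[(NL)] The algebra $\s$ is $\fsl(W)$, $\fso(W)$ or $\fsp(W)$ for a module $W=W_1\oplus W_0\oplus W_{-1}$ whose grading induces that of $\s$. There is a graded decomposition $W=W'\oplus W''$, orthogonal in the last two cases, such that $W''\subset W_0$ and $\n$ is respectively $\fsl(W')$, $\fso(W')$ or $\fsp(W')$. The number $r=\dim W''$ satisfies $1\le r\le\frac12\dim W_0$. One has $c=r(\dim W_1+\dim W_{-1})$ in the first case and $c=r\dim W_1$ in the other two.
\item[(C)] The grading of $\s$ is contact, and $(\s,\n,c)$ appears in the following table.
\end{itemize}
\[
\begin{array}{l|l|l||l|l|l}
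\s&\n&c&\s&\n&c\\\hline
\fsl_{2l}\ (l\ge2)&\fsp_{2l}&2l-2&G_2&A_2&2\\
\fso_{2l}\ (l\ge3)&\fsl_l&2l-4&F_4&B_4,\ D_4&4,\ 6\\
\fso_7,\ \fso_8&G_2&2,\ 4&E_6&F_4,\ D_5,\ B_4&6,\ 8,\ 10\\
\fso_8,\ \fso_9,\ \fso_{10}&\spin_7&2,\ 4,\ 6&E_7&E_6,\ D_6&12,\ 16\\
&&&E_8&E_7&24
\end{array}
\]
\end{theorem}

\begin{remark}
Suppose that $\G^\ad$ is $\Q$-simple and that $Y$ is strict. Then $\m$ is defined over $\Q$ and differs from $\g$, so it contains no simple ideal of $\g$. The typical Hodge locus is therefore empty unless every simple ideal of level at least two is contact or is graded as in (NL).
\end{remark}

\subsection{Reformulation in terms of graded Lie algebras}
The geometric input to Theorem \ref{main} is the following.

\begin{lemma}\label{transverse}
There is an abelian subspace $\fa\subset\g_{-1}$ such that $\fa+\m_{<0}=\g_{<0}$.
\end{lemma}

\begin{definition}
A \emph{transverse pair} $(\s,\m)$ consists of a simple Lie algebra $\s$, graded by an element $E$ and of level at least two, and a reductive subalgebra $\m\subsetneq\s$ containing $E$. We require that the Killing form of $\s$ be nondegenerate on $\m$, and that $\fa+\m_{<0}=\s_{<0}$ for some abelian subspace $\fa\subset\s_{-1}$.
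\end{definition}

\begin{lemma}\label{coxeter}
Let $(\s,\m)$ be a transverse pair. The grading of $\s$ is as in (L1), and $\fk$ lies in a simple ideal $\n$ of $\m$ with $\m\subset\n+\s_0$. Moreover
\begin{equation}\label{ineq}
2\hv(\n)\ \ge\ \hv(\s)+\hv(\fk).
\end{equation}
If the grading is contact, then $\dim\s_{-1}-\dim\n_{-1}=2\hv(\s)-2\hv(\n)$.
\end{lemma}

\subsection{Constructing special subvarieties}
Let $\V$ be orthogonal of type $(p,q,p)$, and let $Z$ be as in Theorem \ref{GZP}. We view a Hodge structure of type $(p,q,p)$ polarized by $Q$ as a morphism $h:U(1)\to\SO(V)_\R$, and write $h_s$ for the one at $s\in S$. We normalize $Q$ to be negative on real classes of type $(1,1)$, as for the cup product of a surface.

Let $\N\subsetneq\SO(V)$ be a connected, absolutely almost simple $\Q$-subgroup. If $h$ factors through $\N_\R$, let $c(\N,h)$ be the dimension of the part of negative degree of $\fso(V_\C)/\mathrm{Lie}(\N)_\C$.

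\begin{lemma}\label{construct}
\leavevmode
\begin{itemize}
\item[(i)] Suppose that some $h$ factors through $\N_\R$ and has $c(\N,h)\le\dim\Phi(S)$. Then the points $s$ such that $h_s$ factors through an $\OO(V)(\Q)$-conjugate of $\N$ are analytically dense in $S$.
\item[(ii)] Suppose that $s\notin Z$, that $h_s$ factors through $\N_\R$, and that $c=c(\N,h_s)\le\dim\Phi(S)$. Let $Y$ be the special subvariety obtained by continuing a local branch at $s$ of the locus where the Hodge structure factors through $\N_\R$. Then $Y$ has period dimension $\dim\Phi(S)-c$. If this number is positive, $Y$ is typical and has algebraic monodromy group $\N$.
\end{itemize}
\end{lemma}

\section{Proofs}

\subsection{Proof of Lemmas \ref{transverse}, \ref{coxeter} and \ref{construct}}

\begin{proof}[Proof of Lemma \ref{transverse}]
The statement does not depend on the point of $D_M$, since $\M(\R)^+$ is transitive on $D_M$. Put $n=\dim\Phi(S)$ and $c=\codim_DD_M$. Choose $x\in D_M$ above a general point of $\Phi(Y)$, and let $\mathcal I$ be an irreducible local branch at $x$ of the preimage of $\overline{\Phi(S)}$ in $D$. Since $Y$ is typical, $\dim_x(\mathcal I\cap D_M)=n-c$.

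Let $G=\G^\ad(\C)$, and let $M\subset G$ be the image of $\M(\C)$. Let $P$ be the stabilizer of $x$ in the compact dual of $D$; its Lie algebra is $\g_{\ge0}$. The germ at the identity of
\[
\widehat{\mathcal I}=\{g\in G: gx\in\mathcal I\}
\]
is irreducible of dimension $n+\dim P$. The fibre of $\pi:\widehat{\mathcal I}\to G/M$ through the identity has dimension $n-c+\dim(M\cap P)$. Its codimension in $\widehat{\mathcal I}$ is thus
\[
c+\dim P-\dim(M\cap P)=\dim G/M.
\]
By semicontinuity of fibre dimension, $\pi$ is a submersion at a general point $g$ of $\widehat{\mathcal I}$, and we may assume that $gx$ is a smooth point of $\mathcal I$.

The horizontal distribution is $G$-invariant, so $g^{-1}\mathcal I$ is a horizontal manifold at $x$. Left translation by $g^{-1}$ therefore carries $T_g\widehat{\mathcal I}$ to $\fa\oplus\g_{\ge0}$, with $\fa\subset\g_{-1}$ abelian. Surjectivity of $d\pi$ says that $\fa+\g_{\ge0}+\m=\g$.
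\end{proof}

\begin{proof}[Proof of Lemma \ref{coxeter}]
\textit{Step 1 (The grading).}
Let $\q$ be the orthogonal complement of $\m$. It is graded, $\s=\m\oplus\q$ and $[\m,\q]\subset\q$. The Killing form puts $\q_k$ and $\q_{-k}$ in duality. The hypothesis on $\fa$ gives $\q_k=0$ for $|k|\ge2$, and it shows that $\fa$ projects onto $\q_{-1}$.

The subspace $\q+[\q,\q]$ is stable under $\m$. It is also stable under $\q$, because it contains $[\q,\s]$. So it is a nonzero ideal, and $\s=\q+[\q,\q]$. Hence $\s$ has level two and $\s_2=[\q_1,\q_1]$. Choose simple roots for which $E$ is dominant. As $\s_2=[\s_1,\s_1]$, none of them has degree two, so we are in the situation of (L1).

\smallskip
\textit{Step 2 (The ideal $\n$).}
The simple ideals of $\m$ are graded, since $E\in\m$, and $\s_{\pm2}$ is the sum of their parts of degree $\pm2$. As $\fk$ is simple, only one of these ideals contributes. Call it $\n$.

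The $\fk$-invariants in $\s_\odd$ form an $\s_\ev$-submodule. If it were nonzero, (L1) would show that $\fk$ acts trivially on all of $\s_\odd$, hence on $\s$. So it is zero. The ideal of $\m$ complementary to $\n$ commutes with $\fk$, and therefore lies in $\s_0$. In particular $\s_{-1}=\n_{-1}\oplus\q_{-1}$.

\smallskip
\textit{Step 3 (The inequality).}
Let $e\in\s_2$ be a highest root vector, and consider the alternating form
\[
\omega(u,v)=B(e,[u,v])=B([e,u],v)
\]
on $\s_{-1}$. Since $e\in\m$, the subspaces $\n_{-1}$ and $\q_{-1}$ are orthogonal for $\omega$. Write $\omega_\n$ and $\omega_\q$ for the two restrictions. The form $\omega$ vanishes on the abelian subspace $\fa$, so the pullbacks of $\omega_\n$ and $\omega_\q$ to $\fa$ are opposite. As $\fa\to\q_{-1}$ is onto, we get
\[
\rk\omega_\q\le\rk\omega_\n .
\]
These numbers are the ranks of $\ad e$ on $\q$ and on $\n_\odd$.

By (L2), $e$ is conjugate to a highest root vector in each of $\s$, $\n$ and $\fk$. Since $\fk$ is a direct factor of $\n_\ev$, the operator $\ad e$ has the same rank on $\n_\ev$ as on $\fk$. Therefore
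\[
\rk\omega_\q=2\hv(\s)-2\hv(\n),\qquad \rk\omega_\n=2\hv(\n)-2\hv(\fk),
\]
which proves \eqref{ineq}. In the contact case, a vector in the kernel of $\omega$ is killed by $\s_2=\C e$, and by $\s_{-2}$ for degree reasons. It is thus zero by Step 2. So $\omega$ is nondegenerate and $\rk\omega_\q=\dim\q_{-1}$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{construct}]
The group $\OO(V)(\R)$ is transitive on the polarized Hodge structures of type $(p,q,p)$, and products of rational reflections meet all its components. After conjugating $\N$ by an element of $\OO(V)(\Q)$, we may thus assume that $h\in D$. Put $\M=\mathbb G_m\cdot\N$ and $D_M=\N(\R)^+h$. The Mumford--Tate group of a very general point of $D_M$ is a normal $\Q$-subgroup of $\M$ which strictly contains the homotheties, so it is $\M$. Hence $(\M,D_M)$ is a Hodge sub-datum of codimension $c(\N,h)$. Theorem \ref{KU} now gives (i), because $\N$ is the identity component of $\M\cap\SO(V)$.

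For (ii), take $h=h_s$ and let $(\G_Y,D_Y)\subset(\M,D_M)$ be the generic Hodge datum of $Y$. Since $\Phi$ is a submersion at $s$, we have $\dim\Phi(Y)\ge\dim\Phi(S)-c\ge0$. This settles the case $\dim\Phi(Y)=0$. Otherwise $Y$ is typical by Theorem \ref{GZP}, so
\[
\dim\Phi(Y)=\dim\Phi(S)-\codim_DD_Y\le\dim\Phi(S)-c.
\]
Thus equality holds and $\dim D_Y=\dim D_M$. The Lie algebra of $\G_Y$ then contains all the graded pieces of nonzero degree of $\mathrm{Lie}(\N)_\C$. These generate a nonzero ideal, so $\G_Y^\der=\N$. The monodromy group of $Y$ is a nontrivial connected normal subgroup of $\N$, so it equals $\N$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}\label{sec:main}
\textit{Step 1 (Reduction to a transverse pair).}
By Lemma \ref{transverse} and complex conjugation, $\m$ contains $\s_k$ for all $|k|\ge2$. Let $\m'$ be the projection of $\m$ to $\s$. Then $\m\cap\s$ is a nonzero ideal of $\m'$. As $\s$ is simple and is not contained in $\m$, we have $\m'\ne\s$. The algebra $\m'$ is reductive and is a real Hodge substructure. Projecting $E$ and $\fa$, we see that $(\s,\m')$ is a transverse pair.

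Let $\n$ be the ideal of $\m'$ given by Lemma \ref{coxeter}. It meets $\m\cap\s$, so it is contained in $\m\cap\s$ and is an ideal of $\m$. It remains to list the solutions of \eqref{ineq}. The values of $c$ in the table will then follow from the last assertion of Lemma \ref{coxeter}.

\smallskip
\textit{Step 2 (Exceptional algebras).}
Since $\hv(\fk)\ge2$, the pair $(\s,\n)$ is one of those in (L4). For all of them, \eqref{ineq} gives $\hv(\fk)\le6$. By the table in (L1), the only possible grading which is not contact has $\s=E_6$ and $\fk=A_5$. Then \eqref{ineq} forces $\n=F_4$, which cannot contain $\fk$ since it has rank four. So (C) holds.

\smallskip
\textit{Step 3 (Classical algebras, standard subalgebras).}
Let $\s$ be $\fsl(W)$, $\fsp(W)$ or $\fso(W)$, with $N=\dim W$ at least $5$ in the last case. Write $W=W'\oplus W''$, where $W''$ is the space of $\n$-invariants and $W'=\n W$. The algebra $\m'$ preserves this decomposition.

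Suppose first that $\n$ is the algebra of the same kind attached to $W'$. Then $W''\ne0$. The elements of $\s$ which exchange $W'$ and $W''$ are orthogonal to $\m'$, so they only have degrees $-1,0,1$. Thus any eigenvalue of $E$ on $W'$ differs from any eigenvalue on $W''$ by $-1$, $0$ or $1$. As $\s_2\subset\n$, there are two eigenvalues $w+1$ and $w-1$ on $W'$. It follows that $E=w$ on $W''$, and that the eigenvalues on $W$ are $w+1,w,w-1$. Call the eigenspaces $W_1,W_0,W_{-1}$.

The algebra $\fk$ is the one of the same kind attached to $W_1\oplus W_{-1}$, except that $\fso_4$ must be replaced by one of its simple factors. In every case \eqref{ineq} reads $r\le\dim W_0-r$. Counting the elements of degree $-1$ which exchange $W'$ and $W''$ gives $c$. So (NL) holds.

\smallskip
\textit{Step 4 (Classical algebras, other subalgebras).}
The highest root vector $e$ acts on $W$ with square zero. Its rank is one for $\fsl(W)$ and $\fsp(W)$, and two for $\fso(W)$. By (L2) and (L3), the remaining cases are the following.
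\begin{itemize}
\item $\s=\fsl(W)$ and $\n=\fsp(W')$ with $\dim W'=2l\ge4$. Here \eqref{ineq} reads $2l+2\ge N+\hv(\fk)$. So $N=2l$ and the grading is contact.
\item $\s=\fso(W)$, $W'=U\oplus U^\vee$ and $\n=\fsl(U)$ with $\dim U=l$. Here $2l\ge N-2+\hv(\fk)$. So $N=2l$ and the grading is contact.
\item $\s=\fso(W)$, $W'=U\oplus U$ and $\n=\fsp(U)$ with $\dim U=2l\ge4$. Here $2l+2\ge N\ge4l$, which is impossible.
\item $\s=\fso(W)$, $\n=G_2$ and $\dim W'=7$. Here $N+\hv(\fk)\le10$, so $N$ is $7$ or $8$. For odd $N$, a grading which is not contact has $\hv(\fk)\ge4$ by (L1). So the grading is contact in both cases.
\item $\s=\fso(W)$, $\n=\spin_7$ and $\dim W'=8$. Here $N+\hv(\fk)\le12$, so $N\le10$. As before, the grading is contact if $N$ is $9$ or $10$. If $N=8$, triality identifies $\n$ with the stabilizer of a non-isotropic vector in a half-spin module, and Step 3 applies to that module.
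\end{itemize}
This proves the theorem.\qed

\subsection{Proof of Theorem \ref{ortho}}
Here $\g=\fso(V_\C)$ is simple of level two and $\m\ne\g$. We apply Steps 3 and 4 of \S\ref{sec:main} with $W=V_\C$. The grading is contact exactly when $p=2$, since $\g_2=\bigwedge^2V^{2,0}$. The case of $\spin_7\subset\fso_8$ cannot occur with $p=3$, because $E$ would have four eigenvalues on each half-spin module. So the pair $(\n,W')$ and the number $c$ are as in one of (a)--(d), after extension of scalars to $\C$.

In each case $W'$ is a multiplicity-free $\n$-module and $\dim W'>\dim W''$. Any other simple ideal of $\m$ commutes with $\n$, so it acts trivially on $W'$. It therefore cannot be a Galois conjugate of $\n$. Hence $\n$ is defined over $\Q$, and so is the sum of the other simple ideals of $\m$. That sum has type $(0,0)$. As $\M$ is a Mumford--Tate group, the sum is zero, and $\n$ is the complex Lie algebra of $\M^\der$.

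The space $W''$ is rational and contains all Hodge classes. It is killed by $\g_{\pm2}$, so it lies in $V^{1,1}$. Thus $W''=V''_\C$ and $W'=V'_\C$.

Finally suppose that $V_\C=U\oplus U^\vee$ and $\n=\fsl(U)$. Then $K=\End_{\M^\der}(V)$ is an \'etale quadratic $\Q$-algebra. The connected group $\M$ acts trivially on it, so it consists of Hodge endomorphisms. Adjunction with respect to $Q$ is therefore a positive involution of $K$. It is nontrivial because $U$ and $U^\vee$ are isotropic. So $K$ is an imaginary quadratic field and $\M^\der$ is the corresponding special unitary group. Lastly $q=c\le\dim\Phi(S)\le q$, since an abelian subspace of $\g_{-1}$ is isotropic for the symplectic form $\omega$ and $\dim\g_{-1}=2q$.\qed

\subsection{Proof of Theorem \ref{classes}}\label{sec:classes}
\textit{Step 1 (A criterion).}
Let $\V$ be orthogonal of type $(2,q,2)$ with $\dim\Phi(S)=q$. Assume that
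\begin{equation}\label{form}
(V,Q)\cong\langle1\rangle^{4}\oplus\langle-1\rangle^{q}\ \text{ over }\Q,\qquad q\equiv4\pmod 8.
\end{equation}
We claim that, for every $K=\Q(\sqrt{-d})$, the points with a $K$-multiplication are dense in $S$. We also claim that, at a point outside $Z$, the Hodge locus of a $K$-multiplication has period dimension zero.

The space $V$ is the orthogonal sum of $\langle1\rangle^4\oplus\langle-1\rangle^4$ and of copies of $\langle-1\rangle^8$. Up to sign, these are the norm forms of the split and of the definite octonion algebra over $\Q$. Each algebra contains a pure octonion of norm $d$. Indeed, the pure part is isotropic in the first case, and $d$ is a sum of four squares in the second. Left multiplication by such an element is skew and has square $-d$. This gives a skew endomorphism $J$ of $V$ with $J^2=-d$.

The pair $(Q,J)$ makes $V$ a Hermitian space over $K$ of signature $(2,q/2)$. Let $\N$ be its special unitary group. A polarized Hodge structure $h$ factors through $\N_\R$ exactly when $J$ is a $K$-multiplication for $h$. Indeed, if $h$ commutes with $J$, its determinant on an eigenspace $U$ of $J$ is trivial if and only if $\dim U^{2,0}=\dim U^{0,2}$. Such an $h$ exists: choose two orthogonal positive complex lines in $V_\R$, and let $z\in U(1)$ act on them by $z^2$ and $z^{-2}$, and trivially on their complement.

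For any such $h$, the space $U$ has Hodge numbers $(1,q/2,1)$. The negative part of $\fsl(U)$ has dimension $q+1$, and that of $\fso(V_\C)$ has dimension $2q+1$. So $c(\N,h)=q$, and both claims follow from Lemma \ref{construct}.

\smallskip
\textit{Step 2 (The two families).}
Put $(k,m)=(3,18)$ in case (E) and $(k,m)=(5,10)$ in case (H), and let $w=m/k$. Let $S$ parametrize the quasi-smooth hypersurfaces
\[
X:\ z^2=F(s,t,x)\quad\subset\ \PP(1,1,w,m/2),
\]
where $F$ is weighted homogeneous of degree $m$ and monic in $x$. In case (E), these are the smooth Weierstrass fibrations with $p_g=2$, with the zero section contracted. In case (H), they are the smooth canonical models of the surfaces in question \cite{Hor}. In both cases $S$ dominates $\mathcal M$, and $V_X$ is the primitive cohomology of the hypersurface. Let $\V$ be the resulting variation.

By \cite{Ste}, $V^{2,0}$ and $V^{1,1}$ are the graded pieces $R_1$ and $R_{m+1}$ of the Jacobian ring $R$. The differential of the period map is given by the product $R_m\times R_1\to R_{m+1}$ \cite{Tu}. At $F=x^k+s^m+t^m$ we have
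\[
R=\C[s,t,x]/(s^{m-1},t^{m-1},x^{k-1}),
\]
and the tangent space of $S$ maps onto $R_m$. Counting monomials according to the exponent of $x$ gives
\[
\begin{array}{lll}
\text{(E)}&\dim R_m=15+13=28,&\dim R_{m+1}=14+14=28,\\
\text{(H)}&\dim R_m=7+9+7+5=28,\quad&\dim R_{m+1}=6+8+8+6=28.
\end{array}
\]
So the Hodge numbers are $(2,28,2)$. An element of $R$ killed by both $s$ and $t$ is a multiple of $(st)^{m-2}$, which has degree greater than $m$. Hence $R_m\to\Hom(R_1,R_{m+1})$ is injective, and $\dim\Phi(S)=28$.

The lattice $H^2$ of the smooth minimal surface is unimodular and indefinite. It is odd, because the zero section has square $-3$ in case (E) and the canonical class has square $1$ in case (H). So it is diagonal with entries $\pm1$. The orthogonal complement of $V_X$ is $\langle1\rangle\oplus\langle-1\rangle$ or $\langle1\rangle$. Witt's cancellation theorem gives \eqref{form}.

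\smallskip
\textit{Step 3 (Monodromy).}
Fix general $\alpha,\beta\in\C$ and consider the pencil
\[
F_\gamma=x^k+t^m+\alpha xs^{m-w}+\beta ts^{m-1}+\gamma s^m .
\]
The affine part $X^\circ=\{s\ne0\}$ is the fibre over $\gamma$ of $z^2-x^k-t^m-\alpha x-\beta t$. The surface $X$ is quasi-smooth whenever $X^\circ$ is smooth. This polynomial is a Morsification of the quasi-homogeneous isolated singularity $z^2-x^k-t^m$ by terms of lower weight, so $X^\circ$ is diffeomorphic to the Milnor fibre. The vanishing cycles span $H_2(X^\circ,\Q)$ and have square $-2$. They form a single orbit under the monodromy group of the pencil, which is generated by the reflections in them \cite[\S\S2--3]{AGV}.

The complement $X\setminus X^\circ$ is an irreducible ample curve. So $H_2(X^\circ,\Q)$ maps onto the primitive cohomology $V$, compatibly with monodromy and intersection forms. The monodromy group of the pencil on $V$ is thus generated by the reflections in a single orbit of vectors spanning $V$. It acts absolutely irreducibly, since a stable subspace either contains one of these vectors or is orthogonal to all of them. As it preserves an indefinite form, it cannot be finite. By \cite[Lemme~4.4.2]{Del} it is Zariski dense in $\OO(V)$.

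So $\V$ is orthogonal of type $(2,28,2)$, and Step 1 applies. Since $\dim\mathcal M=28=\dim\Phi(S)$, the period map is quasi-finite on a dense Zariski open subset of $\mathcal M$. There, a locus of period dimension zero consists of isolated points.\qed

\subsection{Proof of Theorem \ref{triality}}
We may shrink $S_q$, and so we assume that the surfaces $X_a$ form a smooth projective family defined over $\Q$.

\smallskip
\textit{Step 1 (The quadratic forms).}
The singular fibres of \eqref{legendre} are $I_0^*$ at each $a_i$, $I_2$ at $1$ and $I_2^*$ at $\infty$. The fibre at $0$ is $I_2^*$ if $q=3$, and $I_2$ if $q=4$. The Euler number is $36$, so $p_g=2$. The holomorphic $2$-forms are
\[
\omega_f=f(t)\,dt\wedge dx/y,\qquad\deg f\le1.
\]
As above, $H^2(X_a,\Q)\cong\langle1\rangle^5\oplus\langle-1\rangle^{29}$. The zero section and the fibre span a hyperbolic plane. The fibre components disjoint from the zero section span the negative definite root lattice $A_1\oplus D_6^2\oplus D_4^3$ if $q=3$, and $A_1^2\oplus D_6\oplus D_4^4$ if $q=4$. Over $\Q$ we have $D_n\cong\langle-1\rangle^n$, $A_1=\langle-2\rangle$ and $\langle2\rangle^2\cong\langle1\rangle^2$. Witt cancellation gives
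\[
V\cong\langle2\rangle^4\oplus\langle-2\rangle^3\quad(q=3),\qquad V\cong\langle1\rangle^4\oplus\langle-1\rangle^4\quad(q=4).
\]

\smallskip
\textit{Step 2 (The differential of the period map).}
Let $\nabla_i$ be the Gauss--Manin derivative along $\partial/\partial a_i$, and let $\theta_i:V^{2,0}\to V^{1,1}$ be the induced map. We claim that there is a basis $\eta_1,\dots,\eta_q$ of $V^{1,1}$ with
\begin{equation}\label{ivhs}
\theta_i(\omega_f)=f(a_i)\,\eta_i .
\end{equation}
A formula of this shape for general elliptic surfaces is due to Shepherd-Barron \cite{SB}. We check it directly here.

Let $C\subset\PP^1$ be the set of smooth fibres, and let $\mathbb L$ be the local system of their first cohomology groups, with its alternating pairing $\langle\ ,\ \rangle$. Then $V$ is the image of $H^1_c(C,\mathbb L)$ in $H^1(C,\mathbb L)$ \cite{CZ}. Let $\alpha,\beta$ be holomorphic $\mathbb L$-valued $1$-forms on $C$ with classes in $V_\C$, and let $A_b$ be a single-valued primitive of $\alpha$ near each puncture $b$. By Stokes' formula, $Q(\alpha,\beta)$ is a fixed nonzero multiple of $\sum_b\Res_b\langle A_b,\beta\rangle$.

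Differentiation under the integral sign shows that $\nabla_i\omega_f$ is represented by $\omega_f/(2(t-a_i))$. Take $\alpha=\nabla_i\omega_f$ and $\beta=\nabla_j\omega_{\tilde f}$. Let $u$ be a local coordinate at a puncture $b\ne a_i,a_j$. Both forms come from holomorphic $2$-forms near the fibre over $b$, so in a flat frame they are $O(|u|^{-1/2}|\log|u||)\,du$. We can take $A_b=\int_b\alpha$, and the residue at $b$ vanishes.

At $b=a_i$, put $u=t-a_i$. We can write $\omega_f=f\,\varpi(u)\,u^{-1/2}du$, where $\varpi$ is a local generator of the Hodge line of the untwisted Legendre family. The period map of that family is unramified, so $\langle\varpi,\varpi'\rangle(0)\ne0$. Expand $f\varpi=v_0+v_1u+\cdots$ and $\tilde f\varpi=\tilde v_0+\tilde v_1u+\cdots$ in a flat frame. Then
\[
\alpha=\tfrac12(v_0u^{-3/2}+v_1u^{-1/2}+\cdots)\,du,\qquad A_b=-v_0u^{-1/2}+v_1u^{1/2}+\cdots .
\]
If $j\ne i$, the residue at $a_i$ is a multiple of $\langle v_0,\tilde v_0\rangle=0$, and the residue at $a_j$ vanishes for the same reason. If $j=i$, the residue is
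\[
\tfrac12\big(\langle v_1,\tilde v_0\rangle-\langle v_0,\tilde v_1\rangle\big)=-f(a_i)\tilde f(a_i)\,\langle\varpi,\varpi'\rangle(0).
\]
As $Q(F^2,F^1)=0$, we obtain
\[
Q(\theta_i\omega_f,\theta_j\omega_{\tilde f})=\delta_{ij}\,\kappa_i\,f(a_i)\tilde f(a_i),\qquad\kappa_i\ne0.
\]
So the vectors $\eta_i=\theta_i(\omega_1)$ form an orthogonal basis of $V^{1,1}$, and \eqref{ivhs} follows. In particular the period map is an immersion.

\smallskip
\textit{Step 3 (Monodromy).}
In this step let $\g=\fso(V_\C)$, and let $\h\subset\g$ be the complex Lie algebra of the monodromy group. The span $\fa$ of the $\theta_i$ is a Lagrangian subspace of $\g_{-1}=\Hom(V^{2,0},V^{1,1})$, and $\fa\subset\h_{-1}$.

Suppose that $\fa=\h_{-1}$. By \eqref{ivhs}, the elements of rank one in $\fa$ are the nonzero multiples of the $\theta_i$. So $\h_0$ preserves each line $\C\theta_i$, and hence each line $\ker\theta_i$ in the plane $V^{2,0}$. There are at least three such lines, so $\h_0$ acts on $V^{2,0}$ by scalars. But $[\bar\theta_1,\theta_1]\in\h_0$ acts on $V^{2,0}$ as $\pm\theta_1^*\theta_1$, with the adjoint taken for the Hodge metric. This operator has rank one, a contradiction.

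Thus $\h_{-1}$ is not isotropic, and $\h$ contains $\g_{\pm2}$. As in the proof of Lemma \ref{coxeter}, the space $(\h^\perp)_{-1}$ is then $\omega$-orthogonal to $\h_{-1}$. So it lies in the Lagrangian $\fa\subset\h$, and it is zero. Hence $\h$ contains $\g_{\pm1}$, and $\h=\g$.

Both families are therefore orthogonal of type $(2,q,2)$, with period dimension $q$. For $q=4$, Step 1 of \S\ref{sec:classes} now proves (ii). It also shows that the points outside $Z$ with a $K$-multiplication are isolated in its Hodge locus. In particular, there are only countably many such points.

\smallskip
\textit{Step 4 (The $G_2$-curves).}
Let $q=3$. Let $\mathbb H$ be Hamilton's quaternion algebra over $\Q$, and let $\mathbb H\oplus\mathbb H\ell$, with $\ell^2=1$, be the split octonion algebra. By Step 1, $V$ is isometric to its pure part, with $-2$ times the norm form. Let $\N\subset\SO(V)$ be its automorphism group, which is of type $G_2$.

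For $z\in U(1)\subset\mathbb H_\R$, the automorphisms $u+v\ell\mapsto u+(z^2v)\ell$ define a polarized Hodge structure of type $(2,3,2)$ which factors through $\N_\R$. The $\N$-module $\fso(V)/\mathrm{Lie}(\N)$ is isomorphic to $V$, so $c(\N,h)=2$ for every $h$ factoring through $\N_\R$. Lemma \ref{construct} gives the first assertion of (i).

\smallskip
\textit{Step 5 (The $\mathbf{Spin}_7$-surfaces).}
Let $q=4$, let $a\notin Z$, and let $J$ be a $K$-multiplication on $V=V_a$. The form $Q$ is split. So both half-spin modules of $\fso(V)$ are defined over $\Q$, and each carries an invariant quadratic form.

The elements $J$ and $E$ commute. In suitable standard coordinates on a Cartan subalgebra of $\fso(V_\C)$ containing both, we have
\[
J=\sqrt{-d}\,(1,1,1,1),\qquad E=(1,-1,0,0).
\]
Let $W$ be the rational half-spin module whose weights are the vectors $\frac12(\pm1,\pm1,\pm1,\pm1)$ with an even number of minus signs. It gives an isomorphism $\fso(V)\cong\fso(W)$. On $W$, the element $J$ has a kernel of dimension six and two simple eigenvalues $\pm2\sqrt{-d}$, attached to the weights $\pm\frac12(1,1,1,1)$. So $\Pi=JW$ is a nondegenerate rational plane, $J$ vanishes on $\Pi^\perp$, and $E$ vanishes on $\Pi_\C$. The plane $\Pi$ is anisotropic, because its two complex isotropic lines are the eigenlines of $J$.

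Choose a basis $w_1,w_2$ of $\Pi$ which is \emph{not} orthogonal. Let $\N_i\subset\SO(V)$ be the connected subgroup whose Lie algebra is the stabilizer $\fso(w_i^\perp)$ of $w_i$. By triality, it is a form of $\mathbf{Spin}_7$ acting on $V$ by the spin representation. As $Ew_i=0$, the Hodge structure $h_a$ factors through $\N_{i,\R}$. The grading of $W$ has dimensions $(2,4,2)$ and $\fso(W)/\fso(w_i^\perp)\cong w_i^\perp$, so $c(\N_i,h_a)=2$.

By Lemma \ref{construct}(ii), there is a typical special surface $Y_i$ through $a$ with monodromy group $\N_i$. The points $a$ are dense by (ii), so this completes the proof of (i).

\smallskip
\textit{Step 6 (The class $J$ is motivated).}
Let $\mathcal G\subset\OO(V)$ be the motivic Galois group of $V_a(1)$. Apply Lemma \ref{normalise} to a resolution of $Y_i$, at a point above $a$ on the chosen local branch. It shows that $\mathcal G$ normalizes both $\N_1$ and $\N_2$.

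Let $\gamma\in\mathcal G(\C)$. Among the three irreducible $8$-dimensional modules of $\fso(V_\C)$, only $W_\C$ has a nonzero vector killed by $\mathrm{Lie}(\N_1)$. So the automorphism $\mathrm{Ad}(\gamma)$ preserves the isomorphism class of $W_\C$. On $\fso(W_\C)$ it is therefore conjugation by some $\tau\in\OO(W)(\C)$. This element normalizes each $\fso(w_i^\perp)$, so $\tau w_i=\pm w_i$. The two signs agree, because $w_1$ and $w_2$ are not orthogonal. Hence $\tau$ is scalar on $\Pi_\C$ and preserves $\Pi_\C^\perp$, so it commutes with $J$. Thus $J$ is invariant under $\mathcal G$, and it is motivated.

\smallskip
\textit{Step 7 (The point $a$ is algebraic).}
The class $J$ is absolute Hodge. So for each $\sigma\in\mathrm{Aut}(\C)$, its conjugate is a $K$-multiplication on $V_{\sigma(a)}$. Let $T$ be the smallest subvariety of $S_4$ defined over $\Qbar$ and containing $a$. It is irreducible and is not contained in $Z$. The orbit of $a$ under $\mathrm{Aut}(\C/\Qbar)$ is the complement in $T(\C)$ of countably many strict subvarieties. If $\dim T>0$, this orbit has uncountably many points outside $Z$, which contradicts Step 3. So $a\in S_4(\Qbar)$.\qed

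\end{document}
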